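\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\LARGE\bf Exact Lagrangians\\[4mm] in Pseudo-Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{center}{\bf ABSTRACT}\end{center}
I construct the coupling of $\cN=2$ bulk gauge multiplets to $\cN=1$ chiral boundary matter, with the second supersymmetry non-linearly realized, off shell and to all orders in the goldstino. The gauge group and the matter representation are arbitrary, and the bulk may be four- or five-dimensional. The goldstino belongs to a tensor multiplet. The coupling proposed earlier, with the goldstino in a Maxwell multiplet, is shown to be impossible already at first order. For both goldstino multiplets I also give the exact K\"ahler density and gauge kinetic term of a general $\cN=1$ boundary theory. Together, these results yield pseudo-supersymmetric Lagrangians that are exactly invariant under all eight supercharges.

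\section{Introduction}
A brane that preserves half of the bulk supersymmetry is expected to realize the other half non-linearly. When two branes preserve different halves, supersymmetry is lost altogether, although neither brane could achieve this alone. Klein named this situation pseudo-supersymmetry and proposed an effective Lagrangian for it \cite{K1,K2,K3}. In his model an $\cN=2$ $U(1)$ bulk vector couples to a charged chiral multiplet on each of two boundaries, and each boundary carries a goldstino in a Maxwell multiplet. The central ingredient is a composite gauge prepotential $\hat V$, given to first order in the goldstino coupling $\kappa$.

The goldstino sector itself is well understood. Bagger and Galperin showed that the goldstino of $\cN=2\to\cN=1$ can lie in a chiral \cite{BG1}, a Maxwell \cite{BG2} or a tensor multiplet \cite{BG3}. The last two are described exactly by nilpotent $\cN=2$ superfields \cite{RT}. Less is known about matter. In \cite{BG2} the superspace densities and the gauge field strength were determined up to terms quartic in the goldstino. Klein made the superpotential exact, but left the K\"ahler term open beyond the lowest orders \cite{K2}. Couplings to complete and to constrained $\cN=2$ multiplets were studied in \cite{AADT,ADM}. More recently, Farakos and Lindstr\"om \cite{FL} obtained an exact Yang--Mills action by eliminating the adjoint chiral field of an $\cN=2$ vector multiplet. They list matter in other representations as an open problem. To my knowledge, no exact coupling of an unconstrained bulk gauge multiplet to chiral boundary matter has been given.

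In this paper I establish the following.
\begin{itemize}
\item[(i)] An $\cN=1$ gauge theory with arbitrary K\"ahler potential, superpotential, gauge kinetic function and Fayet--Iliopoulos terms can be coupled in closed form to either the Maxwell or the tensor goldstino multiplet. K\"ahler invariance is exact (section 3).
\item[(ii)] With the tensor multiplet, the boundary matter can lie in any representation of a bulk $\cN=2$ gauge group, Abelian or not. The bulk can be four-dimensional (section 4) or five-dimensional (section 5).
\item[(iii)] With the Maxwell multiplet, massless boundary matter without $\cN=2$ partners cannot be charged under a massless bulk vector multiplet (section 6). The gauge coupling of \cite{K1,K2} therefore has to be replaced. It cannot be completed by higher-order terms.
\end{itemize}
The resulting pseudo-supersymmetry Lagrangian is written down in section 7. All statements concern classical, rigid supersymmetry. ``Exact'' means valid to all orders as a power series in $\kappa$.

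The method combines several known ideas. Restricting superfields to a goldstino hypersurface goes back to \cite{IK} and is the basis of \cite{K1}. Chiral coordinates on this hypersurface were used in \cite{BG2}, and they define a complex geometry of the type introduced in \cite{OS}. Related superembeddings appear in \cite{HRRS,BPPST}. The flatness of the $\cN=2$ gauge connection along certain odd directions is the starting point of harmonic superspace \cite{GIKOS}.

\section{Partially broken $\cN=2$}
I use the conventions of \cite{WB}. Odd derivatives act from the left. The coordinates of $\cN=2$ superspace are $(x,\theta,\bar\theta,\vartheta,\bar\vartheta)$, and the spinor derivatives for $\theta$ and $\vartheta$ are $D_\alpha$ and $\tilde D_\alpha$. The two goldstino multiplets can be treated together by defining
\begin{equation}\label{cases}
\begin{array}{llll}
\text{Maxwell:} & \zeta^A=\vartheta^\alpha,\quad & \tau^m=\sigma^m, & w_\alpha=\frac\kappa2\,W_{g\,\alpha},\\[1mm]
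\text{tensor:} & \zeta^A=\bar\vartheta^\da, & \tau^m=(\sigma^m)^T,\quad & w_\da=\frac\kappa2\,\bar D_\da L .
\end{array}
\end{equation}
Here $W_g$ is an Abelian field strength and $L$ is a real linear superfield. In both cases $w$ is chiral. In terms of
\begin{equation}
y^m=x^m+i\theta\sigma^m\bar\theta+i\zeta\tau^m\bar\zeta ,
\end{equation}
the invariant spinor derivatives are
\begin{equation}\label{flatD}
\begin{aligned}
D_\alpha&=\partial_\alpha+2i(\sigma^m\bar\theta)_\alpha\partial_m, &\qquad \bar D_\da&=-\bar\partial_\da,\\
D'_A&=\partial/\partial\zeta^A+2i(\tau^m\bar\zeta)_A\partial_m, & \bar D'_{\bar A}&=-\partial/\partial\bar\zeta^{\bar A}.
\end{aligned}
\end{equation}
Note that $\bar D'=\bar{\tilde D}$ in the Maxwell case, whereas $\bar D'=-\tilde D$ in the tensor case. The two supersymmetries act by $\delta\theta=\epsilon$, $\delta\vartheta=\xi$ and
\begin{equation}\label{susy}
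\delta y^m=2i\theta\sigma^m\bar\epsilon+2i\zeta\tau^m\delta\bar\zeta ,
\end{equation}
so that $(y,\theta,\zeta)$ transform among themselves. A field obeying $F'(z')=F(z)$ will be called a scalar.

I need the following results of \cite{BG2,BG3,RT}. In flat $\cN=1$ superspace, define chiral superfields $X$ and $\cE$ by
\begin{equation}\label{X}
X=\frac{w^2}{\cE},\qquad \cE=1+\frac14\bar D^2\bar X .
\end{equation}
With $a_\pm=\frac12(D^2w^2\pm\bar D^2\bar w^2)$, the solution is
\begin{equation}
X=w^2-\frac12\bar D^2\left[\frac{w^2\bar w^2}{1+\frac12a_++\sqrt{1+a_++\frac14a_-^2}}\right].
\end{equation}
There is a second supersymmetry, which closes off shell, such that
\begin{equation}\label{Z}
\cZ(y,\theta,\zeta)=X-2\zeta w+\zeta^2\cE=\cE\,(\zeta-\Lambda)^2,\qquad \Lambda=w/\cE,
\end{equation}
is an $\cN=2$ scalar. The invariant goldstino action is $\kappa^{-2}\int d^4y\,d^2\theta\,X+{\rm h.c.}$

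The locus $d\cZ=0$ is $\zeta=\Lambda(y,\theta)$, so this equation is covariant. Together with its conjugate it defines a real hypersurface
\begin{equation}\label{Sigma}
\Sigma:\qquad \zeta=\Lambda(y,\theta),\qquad \bar\zeta=\bar\Lambda(\bar y,\bar\theta).
\end{equation}
These equations are solved for $\zeta(x,\theta,\bar\theta)$ by iteration. The iteration terminates, because each step adds an undifferentiated factor of $\Lambda$ or $\bar\Lambda$. Either $(x,\theta,\bar\theta)$ or $(y,\theta,\bar\theta)$ can serve as coordinates on $\Sigma$.

Boundary fields are scalars on $\Sigma$, and they are called chiral if they depend only on $(y,\theta)$. Since $\cZ$ is $\cE$ times a delta function in $\zeta$, and $d^4y\,d^2\theta\,d^2\zeta$ is invariant, the integral $\int d^4y\,d^2\theta\,\cE P$ is invariant for any chiral scalar $P$. This is the exact superpotential of \cite{K2}.

\section{Coupling $\cN=1$ matter to the goldstino}
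Let us first work out the geometry of $\Sigma$ in the coordinates $(y,\theta,\bar\theta)$. The tangent vector $\bar\cD_\da=-\bar\partial_\da$ annihilates $y$, $\theta$ and $\zeta$. By (\ref{flatD}), this vector and its conjugate are
\begin{equation}\label{cD}
\bar\cD_\da=\bar D_\da+\bar u_\da{}^{\bar A}\bar D'_{\bar A},\qquad
\cD_\alpha=D_\alpha+u_\alpha{}^AD'_A,\qquad
\bar u_\da{}^{\bar A}=\bar\partial_\da\bar\zeta^{\bar A}.
\end{equation}
The flat derivatives are invariant, and there is only one tangent vector of each of these forms. Hence $\cD$ and $\bar\cD$ are invariant, and the $2\times2$ matrix $u=\cD\zeta$ is a scalar. In coordinates,
\begin{equation}\label{h}
\cD_\alpha=\partial_\alpha+h_\alpha{}^m\partial_m,\qquad
h_\alpha{}^m=2i(\sigma^m\bar\theta)_\alpha+2i\,u_\alpha{}^A(\tau^m\bar\zeta)_A .
\end{equation}
Introduce the $2\times2$ matrices
\begin{equation}
s_\alpha{}^C=\partial_\alpha\Lambda^C,\qquad
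p_\alpha{}^C=2i(\sigma^m\bar\theta)_\alpha\partial_m\Lambda^C,\qquad
k_A{}^C=2i(\tau^m\bar\zeta)_A\partial_m\Lambda^C ,
\end{equation}
all of which have even entries. Applying (\ref{h}) to $\Lambda$ gives $u=s+p+uk$, that is,
\begin{equation}\label{u}
u\,(1-k)=s+p .
\end{equation}

The one-forms $d\theta$, $d\bar\theta$ and $dy^m-2i\,d\theta\sigma^m\bar\theta-2i\,d\zeta\tau^m\bar\zeta$ are invariant, and the last of them is real. Their Berezinian on $\Sigma$ defines a real invariant measure $d\mu$. Evaluating it in the two coordinate systems, one finds
\begin{equation}\label{mu}
d\mu=d^4x\,d^4\theta\,\det\omega=\frac{d^4y\,d^2\theta\,d^2\bar\theta}{\det(1-k)},\qquad
\omega_n{}^m=\delta_n^m-i\partial_n\zeta\tau^m\bar\zeta+i\zeta\tau^m\partial_n\bar\zeta .
\end{equation}
For the second form I used $\det(1-RS)=\det(1-SR)^{-1}$, which holds for matrices with odd entries because $\tr(RS)^j=-\tr(SR)^j$. Here $R=\partial\Lambda$ and $S=2i\tau\bar\zeta$.

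Any function of $u$ and $\bar u$ may multiply $d\mu$ without spoiling supersymmetry. However, K\"ahler invariance, and with it the gauge invariance of a Fayet--Iliopoulos term, requires a real factor $\rho$ such that
\begin{equation}\label{kahler}
\int d\mu\,\rho\,F=0\qquad\text{for every chiral }F .
\end{equation}
I claim that this condition is solved by
\begin{equation}\label{rho}
\boxed{\ \rho_{\rm tensor}=\frac1{\det(1+\bar uu)},\qquad
\rho_{\rm Maxwell}=\frac{1-\det u\,\det\bar u}{\det(1+u\otimes\bar u)}\ }
\end{equation}
Both expressions are real and Lorentz invariant. The second begins with $1-\tr u\,\tr\bar u$, which is the approximation found in \cite{BG2}.

To prove (\ref{kahler}), it suffices to show that $\int d^2\bar\theta\,\rho/\det(1-k)$ vanishes at fixed $(y,\theta)$. In this integral $s$ and $\partial_m\Lambda$ are constants, while $\bar\zeta$ is some function of $\bar\theta$. I will use Berezin's rule for an invertible change of odd variables,
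\begin{equation}\label{berezin}
\int d^2\bar\theta\ \frac{g(\bar\theta')}{\det(\bar\partial\bar\theta')}=\int d^2\bar\theta'\,g(\bar\theta') .
\end{equation}

In the tensor case $\bar\zeta=\vartheta$. Set
\begin{equation}
\bar\theta'^\dg=\bar\theta^\dg+\vartheta^\beta(s+p)_\beta{}^\dg .
\end{equation}
When $\bar\partial$ acts on $p$, it passes $\vartheta$ and produces $-k$. Using (\ref{u}), one obtains
\begin{equation}
\bar\partial\bar\theta'=1+\bar u(s+p)-k=(1+\bar uu)(1-k).
\end{equation}
The integral is therefore $\int d^2\bar\theta'\,1=0$.

In the Maxwell case $\bar\zeta=\bar\vartheta$. Now $p=\pi(\bar\theta)$ and $k=\pi(\bar\vartheta)$ for one and the same linear function $\pi$. The Cauchy identity for two pairs of eigenvalues gives
\begin{equation}
\rho_{\rm Maxwell}=\sum_{j\ge0}(-1)^j\tr({\rm Sym}^ju)\,\tr({\rm Sym}^j\bar u)
=[t^0]\ \frac1{\det(1-tu)\,\det(1+t^{-1}\bar u)} .
\end{equation}
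The symbol $[t^0]$ denotes the constant term in $t$. At each order in $\kappa$ it is taken of a Laurent polynomial. Set $\bar\theta'=\bar\theta+t^{-1}\bar\vartheta$. Then $\bar\partial\bar\theta'=1+t^{-1}\bar u$, and (\ref{u}) implies
\begin{equation}
(1-tu)(1-k)=1-ts-t\,\pi(\bar\theta').
\end{equation}
By (\ref{berezin}), the integral equals
\begin{equation}
[t^0]\int d^2\bar\theta'\ \frac1{\det\bigl(1-ts-t\,\pi(\bar\theta')\bigr)} .
\end{equation}
No negative power of $t$ is left. The constant term is thus $\int d^2\bar\theta'\,1=0$, which proves (\ref{kahler}).

Next, consider a boundary gauge multiplet. It is described by a Hermitian scalar $V$ on $\Sigma$, with gauge transformations $e^V\to g^\dagger e^Vg$ and $Q\to g^{-1}Q$ for chiral $g$ and chiral matter $Q$. Let $\Delta=-\frac14\bar\cD^2$, and define
\begin{equation}
\Gamma_\alpha=e^{-V}\cD_\alpha e^V,\qquad
M_{\da\alpha}{}^m=\bar\partial_\da h_\alpha{}^m,\qquad
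r_\alpha{}^m=\Delta h_\alpha{}^m .
\end{equation}
The $4\times4$ matrix $M$ is invertible, since it reduces to $M_0=2i\sigma$ at $\kappa=0$. The vector potential and the field strength are then defined by
\begin{equation}\label{W}
M_{\da\alpha}{}^m{\cal A}_m=\bar\partial_\da\Gamma_\alpha,\qquad
\cW_\alpha=\Delta\Gamma_\alpha-r_\alpha{}^m{\cal A}_m .
\end{equation}
Under a gauge transformation, $\Gamma_\alpha\to g^{-1}\Gamma_\alpha g+g^{-1}\partial_\alpha g+h_\alpha{}^mg^{-1}\partial_mg$. Hence ${\cal A}_m\to g^{-1}{\cal A}_mg+g^{-1}\partial_mg$ and $\cW\to g^{-1}\cW g$.

The field strength $\cW$ is not chiral, but the combination
\begin{equation}\label{Y}
\cY^{ab}=\frac{\det M_0}{\det M}\,\cW^{a\,\alpha}\cW^b_\alpha
\end{equation}
is. To see this, write $\bar\partial_\dg\bar\partial_\da=e_{\dg\da}\Delta$ with $e$ constant and antisymmetric. Differentiating the first equation in (\ref{W}) gives
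\begin{equation}
M_{\da\alpha}{}^m\,\bar\partial_\dg{\cal A}_m=e_{\dg\da}\cW_\alpha .
\end{equation}
Both $\Delta\Gamma$ and the odd quantity $r$ are independent of $\bar\theta$. It follows that
\begin{equation}
\bar\partial_\dg\cW_\beta=\Omega_{\dg\,\beta}{}^\alpha\cW_\alpha,\qquad
\Omega_{\dg\,\beta}{}^\alpha=e_{\dg\da}\,r_\beta{}^m(M^{-1})_m{}^{\da\alpha}.
\end{equation}
Contracting two field strengths with $\epsilon^{\alpha\beta}$ then gives $\bar\partial_\dg(\cW^a\cW^b)=\tr\Omega_\dg\,\cW^a\cW^b$. On the other hand, $\bar\partial_\dg M_{\da\alpha}{}^m=e_{\dg\da}r_\alpha{}^m$ implies $\bar\partial_\dg\ln\det M=\tr\Omega_\dg$. Thus $\bar\partial_\dg\cY^{ab}=0$.

It remains to check supersymmetry. On $\Sigma$, the transformed coordinate $y'$ in (\ref{susy}) depends only on $(y,\theta)$. With $J_n{}^m=\partial y'^m/\partial y^n$, the invariance of $\cD_\alpha$ gives $h'=hJ+\partial_\alpha y'$. Therefore $M'=MJ$, $r'=rJ$ and ${\cal A}'=J^{-1}{\cal A}$, so that $\cW$ is a scalar. Finally, the factor $\det J$ from $d^4y'$ cancels against the one from $\det M'$. This shows that $d^4y\,d^2\theta\,\cY^{ab}$ is invariant.

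Collecting these results, we have proved statement (i). \emph{Let $K$, $P$ and $f_{ab}$ be the K\"ahler potential, superpotential and gauge kinetic function of an $\cN=1$ gauge theory. For either goldstino multiplet, the action
\begin{equation}\label{action}
S=\int d\mu\,\rho\,K(Q^\dagger e^V,Q)
+\left(\int d^4y\,d^2\theta\Bigl[\frac X{\kappa^2}+\cE\,P(Q)+\frac14f_{ab}(Q)\,\cY^{ab}\Bigr]+{\rm h.c.}\right)
\end{equation}
is gauge invariant and invariant off shell under both supersymmetries. It is unchanged by K\"ahler transformations, so $K$ may include Fayet--Iliopoulos terms. For $w=0$ it reduces to the original theory.}

\section{Coupling $\cN=2$ to $\cN=1$}
A gauge-invariant bulk superfield restricts to a scalar on $\Sigma$ and can be inserted in $K$. By (\ref{cD}), its restriction is chiral if it is annihilated by $\bar D$ and $\bar D'$. It can then also be inserted in $P$ and $f_{ab}$.

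In the Maxwell case this applies to invariant polynomials in the $\cN=2$ field strength $\mathbb W$. The composite field $\hat\Phi$ of \cite{K1} is of this kind. In the tensor case it applies to superfields annihilated by $\bar D$ and $\tilde D$. An example is the superfield that starts with the chiral field of a bulk $\cN=2$ tensor multiplet, which is an off-shell form of a hypermultiplet \cite{LR}.

To couple charged matter, one has to restrict the gauge connection itself. An off-shell $\cN=2$ vector multiplet is a superconnection whose spinor derivatives obey the flat algebra, except that \cite{GSW}
\begin{equation}\label{GSW}
\{\bar\nabla_\da,\bar{\tilde\nabla}_\db\}\propto\epsilon_{\da\db}\,\mathbb W
\end{equation}
and its conjugate are non-zero. Charged chiral fields on $\Sigma$ are to be annihilated by $\bar\nabla_\da+\bar u_\da{}^{\bar A}\bar\nabla'_{\bar A}$. The integrability condition is that the curvature vanish on the two vectors $\bar\cD_\da$. From (\ref{cD}) and (\ref{GSW}),
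\begin{equation}\label{curv}
{\cal F}(\bar\cD_\da,\bar\cD_\db)\ \propto\ \begin{cases}\bar u_{(\da\db)}\,\mathbb W&\text{(Maxwell)},\\ 0&\text{(tensor)}.\end{cases}
\end{equation}
The second line holds because $\bar\nabla$ and $\tilde\nabla$ all anticommute. For the rest of this section I take the goldstino to be in a tensor multiplet.

Write $\bar\nabla=\bar D+\Xi$ and $\bar\nabla'=\bar D'+\Xi'$. Since these operators anticommute, the equations $\bar\nabla U=\bar\nabla'U=0$ are solved by parallel transport in the complexified gauge group,
\begin{equation}\label{U}
U={\rm P}\exp\int_0^1dt\,\Bigl[\bar\theta^\da\,\Xi_\da(y,\theta,\zeta,t\bar\theta,t\bar\zeta)+\bar\zeta^{\bar A}\,\Xi'_{\bar A}(y,\theta,\zeta,t\bar\theta,t\bar\zeta)\Bigr].
\end{equation}
The ordered exponential terminates at fourth order. Any other solution is $Ug$ with $g=g(y,\theta,\zeta)$. The composite prepotential is
\begin{equation}\label{Vhat}
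\boxed{\ e^{\hat V}=U^\dagger U\,\big|_\Sigma\ }
\end{equation}

The connection transforms covariantly under supersymmetry. Hence the transformed $U'(z')$ solves the same equations as $U(z)$, and $U'(z')=U(z)g$ for some $g(y,\theta,\zeta)$. Likewise, a bulk gauge transformation takes $U$ to $vUg$ with $v$ unitary. In both cases $g$ is chiral on $\Sigma$, where $\zeta=\Lambda(y,\theta)$. Thus $e^{\hat V}$ is a scalar up to a chiral gauge transformation $e^{\hat V}\to g^\dagger e^{\hat V}g$. This is compensated by assigning $Q\to g^{-1}Q$ to the matter fields.

With this rule the covariantly chiral field $UQ$ is a scalar under all eight supersymmetries, so the algebra closes off shell. For $w=0$ the hypersurface is $\vartheta=0$, and $\hat V$ is the ordinary $\cN=1$ prepotential. This proves statement (ii) in four dimensions. \emph{For the tensor goldstino multiplet, any factor of the gauge group in (\ref{action}) may be taken to be a bulk gauge group, with $V$ replaced by $\hat V$. The action remains gauge invariant and invariant off shell under both supersymmetries.}

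It is instructive to expand $\hat V$ in the Abelian case. Let $e^{\mathbb V}=U^\dagger U$ and $\Upsilon_\beta=\tilde D_\beta\mathbb V|_{\vartheta=0}$. The conjugate of (\ref{GSW}) reads $D_\alpha\Upsilon_\beta=\epsilon_{\alpha\beta}\Phi^\dagger$. This fixes the normalization of the bulk chiral field $\Phi$. On $\Sigma$ one has $\vartheta=\frac\kappa2DL$ to lowest order, so
\begin{equation}
\hat V=V+\frac\kappa2\bigl(D^\beta L\,\Upsilon_\beta+{\rm h.c.}\bigr)+\cO(\kappa^2).
\end{equation}
Since $D_\alpha D_\beta L=0$, one finds $D_\alpha(D^\beta L\,\Upsilon_\beta+L\Phi^\dagger)=0$. Up to a gauge transformation, therefore,
\begin{equation}\label{Vlin}
\hat V=V-\frac\kappa2\,L\,(\Phi+\Phi^\dagger)+\cO(\kappa^2).
\end{equation}
As a check, the shift $\frac\kappa2\delta L=\theta\xi+\bar\theta\bar\xi$ cancels the linear variation $\delta V=(\theta\xi+\bar\theta\bar\xi)(\Phi+\Phi^\dagger)$. Unlike the expression in \cite{K1}, (\ref{Vlin}) contains no explicit $\theta$.

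\section{A five-dimensional bulk}
The scalar in $L$ is the position of a three-brane in five dimensions \cite{BG3}. Let us use this to let the bulk fields depend on $x^5$. Five-dimensional superspace is obtained by adding a coordinate with
\begin{equation}\label{x5}
\delta x^5=2(\theta\xi+\bar\theta\bar\xi).
\end{equation}
(The $SU(2)_R$ invariant coordinate is $x^5-\theta\vartheta-\bar\theta\bar\vartheta$.) The invariant spinor derivatives are $\tilde D$, $\bar{\tilde D}$ and
\begin{equation}
D^{(5)}_\alpha=D_\alpha+2\vartheta_\alpha\partial_5,\qquad \bar D^{(5)}_\da=\bar D_\da+2\bar\vartheta_\da\partial_5 .
\end{equation}
The constraints of the five-dimensional vector multiplet again imply that $\bar\nabla^{(5)}$ and $\tilde\nabla$ all anticommute \cite{KL}. We therefore need a covariant lift of $\Sigma$ on which $\bar\cD$ is a combination of $\bar D^{(5)}$ and $\tilde D$.

The fields $\frac\kappa2L$ and $X$ are the $\cN=1$ components of an $\cN=2$ tensor multiplet $(\mathbb L,G)$ \cite{BG3,RT}. Here $G=\cZ-\bar\vartheta^2$, the real superfield $\mathbb L$ equals $\frac\kappa2L$ at $\vartheta=0$, and the constraints are
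\begin{equation}\label{tensor}
\bar D_\da\mathbb L=-\frac12\bar{\tilde D}_\da G=\bar\vartheta_\da-\frac12\bar{\tilde D}_\da\cZ,\qquad
\tilde D_\alpha\mathbb L=\frac12D_\alpha G=\frac12D_\alpha\cZ .
\end{equation}
The second supersymmetry is the linear transformation of this multiplet plus the shifts $\delta\mathbb L=\theta\xi+\bar\theta\bar\xi$ and $\delta G=-2\bar\vartheta\bar\xi$. These shifts respect (\ref{tensor}), and the second one is what makes $\cZ$ a scalar. Comparison with (\ref{x5}) shows that the lift
\begin{equation}\label{lift}
x^5=x^5_0+2\,\mathbb L|_\Sigma
\end{equation}
is covariant for any constant $x_0^5$.

All first derivatives of $\cZ$ vanish on $\Sigma$. Equations (\ref{cD}) and (\ref{tensor}) then give $\bar\cD_\da x^5=2\bar\vartheta_\da$. On the lifted hypersurface one thus has
\begin{equation}
\bar\cD_\da=\bar D^{(5)}_\da+\bar u_\da{}^{\bar A}\bar D'_{\bar A},
\end{equation}
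as required. The coordinate $y^5=x^5-2\bar\theta\bar\vartheta$ is annihilated by $\bar D^{(5)}$ and $\tilde D$, so its restriction is chiral. If the transport in (\ref{U}) is performed at fixed $y^5$, every step of section 4 applies unchanged. This completes the proof of (ii).

\section{The obstruction for a Maxwell goldstino}
Equation (\ref{curv}) shows that the construction of section 4 fails for a Maxwell goldstino. I will now show that other constructions fail as well.

Consider a four-dimensional $U(1)$ bulk vector with $\cN=1$ components $(A_m,\lambda,D)$ and $(\varphi,\chi,F_\varphi)$. On the boundary, take a Maxwell multiplet $(B_m,\lambda_g,D_g)$ and a chiral multiplet $(\phi,\psi,F)$ of bulk charge $q$. Further chiral and vector multiplets may be present on the boundary. In Wess--Zumino gauge, expand the action and the second supersymmetry in the number of fields,
\begin{equation}
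S=S_2+S_3+S_4+\ldots,\qquad \delta=\delta_{-1}+\delta_0+\delta_1+\ldots,
\end{equation}
where $\delta_j$ raises this number by $j$. Assume the following.
\begin{itemize}
\item[(a)] $S$ is local, Poincar\'e invariant, gauge invariant and invariant under the ordinary $\cN=1$ transformations. The quadratic part $S_2$ consists of the canonical massless kinetic terms, and no field is charged under $B_m$.
\item[(b)] $S$ is invariant under $\delta$, which is local. The term $\delta_{-1}$ is a shift of $\lambda_g$ by a non-zero multiple of $\xi/\kappa$. The term $\delta_0$ is the second supersymmetry of the free bulk multiplet, and it vanishes on the boundary fields.
\end{itemize}
The last condition says that the boundary fields have no $\cN=2$ partners. The interactions may contain any number of derivatives. The $\delta_j$ with $j\ge1$ are arbitrary, even on the bulk fields, and closure of the algebra is not assumed.

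\emph{Under assumptions (a) and (b), the charge $q$ must vanish.}

The proof follows a single type of term. Up to a total derivative, the terms in $S_4$ made of $\bar\lambda_g$, $\chi$, $\phi$, $\bar\phi$ and one derivative are
\begin{equation}\label{Lstar}
\chi\sigma^m\bar\lambda_g\,\bigl(a\,\bar\phi\,\partial_m\phi+b\,\phi\,\partial_m\bar\phi\bigr)+c\,\partial_m\chi\sigma^m\bar\lambda_g\,\bar\phi\phi .
\end{equation}
I will evaluate variations for constant $\chi$ and compactly supported $\phi$. Total derivatives containing $\phi$ then integrate to zero, and so does $\partial_m(\bar\phi\phi)$. The integral
\begin{equation}
I_m=\int d^4x\,(\bar\phi\,\partial_m\phi-\phi\,\partial_m\bar\phi)
\end{equation}
is generically non-zero.

At cubic order, the second supersymmetry requires
\begin{equation}
\delta_{-1}S_4+\delta_0S_3+\delta_1S_2=0 .
\end{equation}
Select the terms containing $\bar\xi\,\chi\,\phi\,\bar\phi$ and exactly one derivative. In $\delta_{-1}S_4$ they come from (\ref{Lstar}). The variation $\delta_1S_2$ is proportional to the free field equations. Those for $\phi$ and $\bar\phi$ have two derivatives, and the one for $\chi$ vanishes on constants, so there is no contribution.

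Now turn to $\delta_0S_3$. The scalars $\phi$ and $\bar\phi$ do not occur in $\delta_0$ of any field. The fermion $\chi$ occurs only in $\delta_0A_m\propto\chi\sigma_m\bar\xi$ and $\delta_0D\propto\partial_m\chi\sigma^m\bar\xi$. Hence only the minimal coupling $iqA^m(\bar\phi\partial_m\phi-\phi\partial_m\bar\phi)$ contributes, and its coefficient is fixed by gauge invariance. With non-zero numerical constants $\gamma_1$ and $\gamma_2$, one obtains
\begin{equation}\label{step1}
\Bigl(\gamma_1\frac{a-b}\kappa+\gamma_2\,q\Bigr)\,\chi\sigma^m\bar\xi\ I_m=0 .
\end{equation}

Next consider the first supersymmetry, with parameter $\bar\epsilon$. Set to zero all vector multiplets except the one containing the goldstino. The transformations are then linear, and $S_4$ has to be invariant by itself. Select the terms containing $B_m$, $\chi$, $\phi$, $\bar\phi$ and exactly two derivatives. These four fields appear on the right-hand side of only three $\bar\epsilon$-transformations,
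\begin{equation}
\delta\bar\lambda_g\propto\bar\sigma^{mn}\bar\epsilon\,B_{mn}+\ldots,\qquad
\delta\psi\propto\sigma^m\bar\epsilon\,\partial_m\phi,\qquad
\delta F_\varphi\propto\bar\epsilon\bar\sigma^m\partial_m\chi ,
\end{equation}
where $B_{mn}$ is the field strength of $B_m$.

The first of these acts on (\ref{Lstar}), and the third vanishes for constant $\chi$. The second acts on terms made of $B_m$, $\chi$, $\psi$, $\bar\phi$ and one derivative. By gauge and Lorentz invariance, the only such term is $B_{mn}\,\chi\sigma^{mn}\psi\,\bar\phi$, up to a total derivative. The invariance condition is linear in $B$, so $B$ may be taken complex. Choose a constant field strength with $\sigma^{mn}B_{mn}=0$ and $\bar\sigma^{mn}B_{mn}\neq0$. Then only (\ref{Lstar}) contributes, and
\begin{equation}\label{step2}
(a-b)\,\chi\sigma^l\bar\sigma^{mn}\bar\epsilon\ B_{mn}\,I_l=0 .
\end{equation}
This forces $a=b$, and (\ref{step1}) then gives $q=0$. The same argument applies to each Cartan generator of a non-Abelian bulk group. Statement (iii) is proved.

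The prepotential of \cite{K1,K2} has the form $\hat V=V+i\kappa\,\theta\sigma^m\bar\theta\,(\bar\Lambda_g\bar\sigma_mD\Phi+\ldots)$, where $\Lambda_g$ is the goldstino superfield. It supplies the term with $a\ne b$ that is needed in (\ref{step1}). Because of the explicit $\theta$'s, however, it is not an $\cN=1$ superfield, and it violates (\ref{step2}). The tensor multiplet escapes the argument because its $\bar\lambda_g\propto\bar DL|$ is the lowest component of a chiral superfield, and so has no $\bar\epsilon$-variation.

\section{Pseudo-Supersymmetry}
We can now assemble the full model. Take an off-shell $\cN=2$ bulk action in four or five dimensions and any number of boundaries, labelled by $I$. For each boundary, choose an $SU(2)_R$ rotation of $(\theta,\vartheta)$, a tensor goldstino multiplet $L_I$ and an $\cN=1$ matter theory. Let $S^{(I)}$ be the action (\ref{action}), written in the rotated coordinates and with the bulk prepotential (\ref{Vhat}). The total action is
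\begin{equation}\label{total}
S=S_{\rm bulk}+\sum_IS^{(I)} .
\end{equation}
The transformations of the bulk fields do not involve the boundary fields. Each term in (\ref{total}) is therefore separately invariant under all eight supercharges.

The consistent version of Klein's toy model has two boundaries, related by $(\theta,\vartheta)\to(\vartheta,-\theta)$. Its fields are listed in table \ref{tab}, and its boundary actions are
\begin{equation}
S^{(I)}=\int d^4x\,d^4\theta_I\,\frac{\det\omega_I}{\det(1+\bar u_Iu_I)}\,Q_I^\dagger\,e^{q_I\hat V_I}\,Q_I
+\Bigl(\frac1{\kappa_I^2}\int d^4y_I\,d^2\theta_I\,X_I+{\rm h.c.}\Bigr).
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & boundary 1 & boundary 2\\ \hline
unbroken supersymmetry & $\epsilon$ & $\xi$\\
chiral matter & $Q_1$, charge $q_1$ & $Q_2$, charge $q_2$\\
goldstino multiplet & $L_1$ & $L_2$\\
flat directions defining $\hat V_I$ & $\bar D,\ \tilde D$ & $\bar{\tilde D},\ D$\\ \hline
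\end{tabular}
\caption{\label{tab}The two boundaries of the toy model. Both couple to the same $\cN=2$ bulk vector.}
\end{center}
\end{table}

The construction has the following consequences and limitations.
\begin{itemize}
\item The configuration $L_I=0$ is invariant only under the half of supersymmetry selected by boundary $I$. Two different halves leave nothing unbroken. The breaking is spontaneous, since (\ref{total}) is exactly invariant.
\item Non-linear supersymmetry places no restriction on the matter representations, which may be chiral. Anomaly cancellation has to be imposed separately.
\item For $L_I=0$ one recovers the goldstino-independent couplings of \cite{K1,K3}. The obstruction of section 6 therefore does not affect diagrams without lines from the goldstino multiplets. I make no new claim about loop corrections.
\item Klein asked how a bulk hypermultiplet, such as that of the dilaton, could multiply a boundary gauge kinetic term \cite{K2}. For a tensor goldstino, section 4 provides such a coupling through $f_{ab}$, with the hypermultiplet in its tensor form.
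\item The obstruction concerns charges under a complete, massless bulk multiplet. It does not apply to boundary gauge groups, for which (\ref{action}) holds with either goldstino multiplet. Nor does it cover matter in full hypermultiplets, or models in which $\Phi$ is massive or eliminated as in \cite{FL}.
\end{itemize}

\end{document}
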